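\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notations}
\setenumerate[1]{label=\normalfont(\arabic*)}

\renewcommand*{\P}{\mathbb P}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\cO}{\mathcal O}
\newcommand*{\Hom}{\operatorname{Hom}}
\newcommand*{\RHom}{\operatorname{RHom}}
\newcommand*{\Ext}{\operatorname{Ext}}
\newcommand*{\dv}{\operatorname{div}}
\newcommand*{\Db}{\operatorname{D}^{\sf b}}
\newcommand*{\fl}[1]{\Bigl\lfloor\frac{#1}{3}\Bigr\rfloor}

\title{An exceptional collection with moduli on surfaces of general type}
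\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexeev and Orlov asked whether, on a surface with ample canonical class and $p_g=q=0$, the DG algebra of an exceptional collection of maximal length always stays constant when the surface is deformed. We show that it does not. On a family of surfaces with $K^2=8$ we find a collection of four line bundles whose algebra remembers a cross-ratio.
\end{abstract}
\maketitle

\section{Introduction}

In this note we answer the following question of Alexeev and Orlov \cite[Question~5.1]{AO}.
\begin{quote}
Let $X$ be a smooth surface with $K_X$ ample and $p_g=q=0$. Is the DG algebra of endomorphisms of every exceptional collection of maximal length on $X$ unchanged by small deformations of $X$?
\end{quote}
Such a surface is determined by $\Db(X)$ \cite{BO}. A positive answer would therefore mean that the moduli of $X$ are always stored in the orthogonal complement of the collection and in the gluing data. Constancy has been proved, at least near a general member of the family, for particular collections on
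\begin{enumerate}
\item Burniat surfaces with $K^2=6$ \cite{AO};
\item Godeaux surfaces \cite{BBS} and determinantal Barlow surfaces \cite{BBKS};
\item several families of surfaces isogenous to a product \cite{Lee1,Lee2};
\item further abelian covers, with $K^2=3,4,5,6,8$ \cite{Coughlan}.
\end{enumerate}
Coughlan \cite[\S1]{Coughlan} asks whether this is a general phenomenon or an effect of choosing the collections well, and Auel and Bernardara \cite[Question~6.2.9]{AB} raise the problem for all minimal nonrational surfaces with $p_g=q=0$. The answer is negative. Moreover, constancy can fail at every point of a family, so a genericity assumption on the member does not restore it.

\begin{theorem}[see Theorem~\ref{thm:main}]\label{thm:intro}
There is a smooth projective family of surfaces $S_{\lambda,\nu}$, with $\lambda,\nu\in\CC\setminus\{0,1\}$, having ample canonical class, $p_g=q=0$ and $K^2=8$, together with a family of exceptional collections of line bundles of maximal length, with the following properties.
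\begin{enumerate}
\item The DG algebras at $(\lambda_1,\nu_1)$ and $(\lambda_2,\nu_2)$ are quasi-isomorphic if and only if $\lambda_2=\lambda_1^{\pm1}$.
\item Over any nonempty analytic open set of parameters, the collections generate uncountably many pairwise inequivalent triangulated categories.
\end{enumerate}
\end{theorem}

The surfaces are the quotients of a product of two genus $4$ curves by $(\Z/3\Z)^2$ found by Bauer and Catanese \cite{BC}. The closest earlier work is that of K.-S.~Lee \cite{Lee1}, who constructs on these very surfaces a collection whose algebra \emph{is} constant \cite[Proposition~3.13]{Lee1}. Thus rigidity depends on the collection and not only on the surface. We use the same kind of acyclic line bundle on the curves as Lee does, and we compute cohomology by the equivariant K\"unneth formula, as in \cite{GS,Lee1}. What is new is a choice of collection for which one $\Ext^1$ group is two-dimensional and the Yoneda product marks four points on its projectivization.

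We also show that a corrected form of the expectation is true (Proposition~\ref{prop:rigid}). For an exceptional collection of sheaves of positive rank with no homomorphisms between distinct members, on any surface, the algebra can vary only if some pair has both $\Ext^1\neq0$ and $\Ext^2\ne0$. Even then it is a degeneration of an algebra which depends only on the Euler form.

Section~\ref{sec:prelim} recalls what we need about the algebra of an exceptional collection. The surfaces and the line bundles are defined in Section~\ref{sec:construction}, and all proofs are in Section~\ref{sec:proof}.

\begin{notation}\
\begin{enumerate}
\item We work over $\CC$. Equivalences of triangulated categories are exact and $\CC$-linear.
\item $\mu_3$ is the group of cube roots of unity, and $\P(V)$ is the space of lines in a vector space $V$.
\item For a divisor $Z$ on a smooth curve $C$, we view $\cO_C(Z)$ as a sheaf of rational functions and write $H^p(C,Z)$ for its cohomology. If $Z$ is invariant under a group, the group acts on $\cO_C(Z)$ through its action on functions.
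\item Equalities of divisors are actual equalities, not linear equivalences.
\end{enumerate}
\end{notation}

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a smooth projective variety. An object $E\in\Db(X)$ is \emph{exceptional} if $\Ext^*(E,E)=\CC$. A sequence $E_1,\ldots,E_n$ of exceptional objects is an \emph{exceptional collection} if $\Ext^*(E_j,E_i)=0$ whenever $i<j$. The Chern characters of the $E_i$ are then linearly independent, so $n\le\dim H^*(X,\Q)$. The collection has \emph{maximal length} if equality holds.

The \emph{DG algebra of the collection} is $\RHom(T,T)$, where $T=\bigoplus_iE_i$. Its category of perfect modules is equivalent to the triangulated subcategory $\langle E_1,\ldots,E_n\rangle\subset\Db(X)$ \cite{BK}. Its cohomology is the graded algebra
\[
A=\bigoplus_{i\le j}\Ext^*(E_i,E_j)
\]
with the Yoneda product. Quasi-isomorphic DG algebras have isomorphic cohomology algebras, so to show that the DG algebra varies it is enough to show that $A$ does.

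For the converse direction we use the theorem on minimal models (see \cite[Chapter~I]{Seidel}). It provides operations $m_k$ of degree $2-k$ on $A$, with $m_1=0$ and $m_2$ the Yoneda product, which make $A$ an $A_\infty$-algebra quasi-isomorphic to $\RHom(T,T)$. The operation $m_k$ takes a composable string of morphisms
\[
E_{i_0}\to E_{i_1}\to\cdots\to E_{i_k}
\]
to a morphism $E_{i_0}\to E_{i_k}$. The structure can be chosen \emph{strictly unital}, so that $m_k$ vanishes for $k\ge3$ when one of its arguments is an identity. Every strictly unital $A_\infty$-category has a minimal model of the same kind. If $m_k=0$ for all $k\ge3$, the DG algebra is \emph{formal}, that is, quasi-isomorphic to $A$ with zero differential.

Finally, an exceptional sheaf extends uniquely to a small deformation of $X$, because its $\Ext^1$ and $\Ext^2$ with itself vanish. By semicontinuity, an exceptional collection of sheaves extends to an exceptional collection. This is the sense in which the algebra is compared on nearby surfaces.

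\section{Construction method}\label{sec:construction}

Put $G=\mu_3\times\mu_3$ and fix $\lambda,\nu\in\CC\setminus\{0,1\}$. The surface is obtained in three steps.

\begin{enumerate}[wide,label=\bfseries Step~\arabic*.]
\item Let $C=C_\lambda$ be the smooth projective curve with function field $\CC(x,u,v)$, where
\[
u^3=x,\qquad v^3=\frac{x-\lambda}{x-1}.
\]
The element $(\zeta,\xi)\in G$ acts by $(u,v)\mapsto(\zeta u,\xi v)$. The quotient map $\pi\colon C\to\P^1_x$ has degree $9$ and is ramified, with index $3$, exactly over
\[
p_1=0,\qquad p_2=\infty,\qquad p_3=\lambda,\qquad p_4=1.
\]
By the Hurwitz formula $C$ has genus $4$. Write $\pi^*p_i=3R_i$. Then
\begin{equation}\label{eq:div}
\dv u=R_1-R_2,\qquad \dv v=R_3-R_4.
\end{equation}
An element $(\zeta,\xi)$ has a fixed point on $C$ if and only if $\zeta=1$ or $\xi=1$.

\item Let $C'=C_\nu$, with functions $u',v'$ and divisors $R_i'$, but let $G$ act through the automorphism $(\zeta,\xi)\mapsto(\zeta\xi,\zeta\xi^{-1})$ of $G$. Now $(\zeta,\xi)$ has a fixed point on $C'$ if and only if $\zeta=\xi^{\pm1}$.

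\item The diagonal action of $G$ on $C\times C'$ is therefore free. Set
\[
S=S_{\lambda,\nu}=(C\times C')/G.
\]
\end{enumerate}

Since $C\times C'\to S$ is \'etale of degree $9$, the class $K_S$ is ample, $K_S^2=72/9=8$, and the topological Euler number of $S$ is $36/9=4$.

\begin{notation}
We abbreviate $\sum n_iR_i$ to $[n_1,n_2,n_3,n_4]$, and define
\[
\Theta=[1,1,1,-2],\qquad M_3=[1,1,1,-1],\qquad M_4=[-1,1,-1,2].
\]
On $C'$ we put $\Theta'=R_1'+R_2'+R_3'-2R_4'$. If $Z$ and $Z'$ are $G$-invariant divisors on $C$ and $C'$, then $Z\times C'+C\times Z'$ is the pullback of a unique divisor on $S$, whose line bundle we denote by $\cO_S(Z;Z')$. Our collection is
\begin{gather*}
L_1=\cO_S,\qquad L_2=\cO_S(-\Theta;0),\\
L_3=\cO_S(M_3-\Theta;-\Theta'),\qquad L_4=\cO_S(M_4-\Theta;-\Theta').
\end{gather*}
We write $A_{\lambda,\nu}=\bigoplus_{i,j}\Ext^*(L_i,L_j)$ and $\mathcal T_{\lambda,\nu}=\langle L_1,L_2,L_3,L_4\rangle$.
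\end{notation}

All of this can be done in a family. The functions $u,v$ map $C_\lambda$ birationally onto the curve
\[
u^3v^3-u^3-v^3+\lambda=0
\]
of bidegree $(3,3)$ in $\P^1\times\P^1$. This curve has arithmetic genus $4$, so the map is an isomorphism, and the $R_i$ are cut out by $u=0$, $u=\infty$, $v=0$, $v=\infty$. Hence the $S_{\lambda,\nu}$ form a smooth projective family over $(\CC\setminus\{0,1\})^2$, and each $L_i$ comes from a line bundle on the total space. Theorem~\ref{thm:intro} is now a consequence of the following statement.

\begin{theorem}\label{thm:main}
For all $\lambda,\nu$, the surface $S_{\lambda,\nu}$ has $p_g=q=0$, and $L_1,L_2,L_3,L_4$ is an exceptional collection of maximal length with formal DG algebra. Furthermore:
\begin{enumerate}
\item the graded algebras $A_{\lambda_1,\nu_1}$ and $A_{\lambda_2,\nu_2}$ are isomorphic if and only if $\lambda_2=\lambda_1^{\pm1}$;
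\item given $(\lambda_0,\nu_0)$, there are only countably many $\lambda$ such that $\mathcal T_{\lambda,\nu}\simeq\mathcal T_{\lambda_0,\nu_0}$ for some $\nu$.
\end{enumerate}
\end{theorem}

\section{The proof}\label{sec:proof}

We first prove the rigidity criterion mentioned in the introduction, since it shows what an example has to look like. The degree count in its proof is the one used in \cite{AO,BBS}. We combine it with the observation that slopes increase along a string of morphisms of degree one.

\begin{proposition}\label{prop:rigid}
Let $E_1,\ldots,E_n$ be an exceptional collection of sheaves of positive rank on a smooth projective surface $X$, with $\Hom(E_i,E_j)=0$ for $i\ne j$. Put $\chi_{ij}=\chi(E_i,E_j)$. Let $B=\CC^n\oplus\bigoplus_{i<j}B_{ij}$ be the graded algebra in which the space $B_{ij}$ of morphisms from $i$ to $j$ has dimension $|\chi_{ij}|$ and lies in degree $1$ if $\chi_{ij}<0$ and in degree $2$ if $\chi_{ij}>0$, and in which all products of elements of positive degree vanish.
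\begin{enumerate}
\item If no pair $i<j$ has both $\Ext^1(E_i,E_j)\neq0$ and $\Ext^2(E_i,E_j)\ne0$, then the DG algebra of the collection is quasi-isomorphic to $B$, and it is unchanged by small deformations of $X$.
\item In general, there is a family of $A_\infty$-algebras $A_t$, $t\in\CC$, such that $A_0$ is quasi-isomorphic to the DG algebra of the collection and $A_t$ is quasi-isomorphic to $B$ for $t\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $r_i$ be the rank of $E_i$ and $\kappa_i=(K_X.c_1(E_i))/r_i$. For $i<j$ the Riemann--Roch formula gives
\begin{equation}\label{eq:slope}
\chi_{ij}=\chi(E_i,E_j)-\chi(E_j,E_i)=r_ir_j(\kappa_i-\kappa_j).
\end{equation}
Consider any strictly unital minimal $A_\infty$-structure on the graded spaces $B_{ij}$. Apply $m_k$, $k\ge2$, to a string of nonzero homogeneous morphisms $i_0\to\cdots\to i_k$ of positive degrees $d_1,\ldots,d_k$. The result has degree $2+\sum(d_s-1)$, so it vanishes unless every $d_s$ is $1$. In that case $\kappa_{i_0}<\cdots<\kappa_{i_k}$ by \eqref{eq:slope}. Then $\chi_{i_0i_k}<0$, so $B_{i_0i_k}$ is zero in degree $2$ and the result vanishes again. Thus the only such structure is the algebra $B$.

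Under the hypothesis of (1), the minimal model of the collection has the same graded spaces as $B$, so it is $B$. The hypotheses persist under small deformations by semicontinuity, and the $\chi_{ij}$ are constant. This proves (1).

For (2), let $A=\CC^n\oplus A^1\oplus A^2$ be the minimal model. Choose linear maps $\Ext^1(E_i,E_j)\to\Ext^2(E_i,E_j)$ of maximal rank, and let $\delta\colon A\to A$ be their sum, extended by zero. Define $A_t$ by putting $m_1=t\delta$ and keeping $m_k$ for $k\ge2$. The $A_\infty$-relations with an identity among the arguments hold by strict unitality. Those with all arguments of positive degree take values in degree at least $3$, so they hold trivially. For $t\ne0$ the cohomology of $A_t$ has the same graded spaces as $B$, so the minimal model of $A_t$ is $B$.
\end{proof}

So we need line bundles for which $H^1$ and $H^2$ are both nonzero throughout the family. All the cohomology can be computed on $\P^1$. Denote by $(a,b)\in(\Z/3\Z)^2$ the character by which $G$ acts on the function $u^av^b$.

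\begin{lemma}[cf.~\cite{Pardini}]\label{lem:eigen}
Let $Z=[n_1,n_2,n_3,n_4]$ and $a,b\in\Z$. The eigensheaf of $\pi_*\cO_C(Z)$ with character $(a,b)$ is
\[
u^av^b\cdot\cO_{\P^1}\Bigl(\fl{n_1+a}p_1+\fl{n_2-a}p_2+\fl{n_3+b}p_3+\fl{n_4-b}p_4\Bigr).
\]
\end{lemma}

\begin{proof}
A rational function of character $(a,b)$ has the form $u^av^bf$ with $f\in\CC(x)$. By \eqref{eq:div} its order along $R_1$ is $a+3\operatorname{ord}_{p_1}f$. This is at least $-n_1$ exactly when $\operatorname{ord}_{p_1}f\ge-\lfloor(n_1+a)/3\rfloor$. The other branch points are treated in the same way. Over the remaining points $\pi$ is \'etale and $u,v$ are units.
\end{proof}

The degree of this eigensheaf is $d(a)+e(b)$, where
\[
d(a)=\fl{n_1+a}+\fl{n_2-a},\qquad e(b)=\fl{n_3+b}+\fl{n_4-b}.
\]
The following table lists the values of $d$ and $e$ at $-1,0,1$, and the characters which consequently occur in cohomology. Signs $\pm$ are independent, $*$ runs through $\Z/3\Z$, and an exponent denotes a multiplicity.
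{\small
\begin{equation}\label{eq:curve}
\begin{array}{c|c|c|c|c}
Z & d & e & H^0(C,Z) & H^1(C,Z)\\ \hline
0 & -1,0,-1 & -1,0,-1 & (0,0) & (\pm1,\pm1)\\
\Theta & 0,0,0 & -1,-1,-1 & \text{none} & \text{none}\\
M_3-M_4 & 0,0,0 & -1,-1,-1 & \text{none} & \text{none}\\
-\Theta & -1,-2,-1 & 0,-1,0 & \text{none} & (0,0)^2,\ (\pm1,0),\ (0,\pm1)\\
M_3 & 0,0,0 & 0,-1,-1 & (*,-1) & \text{none}\\
M_4 & -1,-1,0 & 0,-1,0 & (1,\pm1) & (0,0),\ (-1,0)\\
M_3-\Theta & -1,0,-1 & -1,0,0 & (0,0),\ (0,1) & (\pm1,-1)\\
M_4-\Theta & -1,-1,-2 & 0,0,0 & \text{none} & (1,*)\\
M_4-M_3 & -1,-1,-2 & 0,0,-1 & \text{none} & (1,1)^2,\ (1,0),\ (0,1),\\
 & & & & (1,-1),\ (-1,1)
\end{array}
\end{equation}
}%
On $C'$ the function $u'^av'^b$ has character $(a+b,a-b)$. Hence the rows for $0$, $\Theta$ and $-\Theta$ give the following.
\begin{enumerate}
\item $H^*(C',\Theta')=0$ and $H^0(C',-\Theta')=0$.
\item $U:=H^1(C',\cO_{C'})$ has characters $(\pm1,0)$, $(0,\pm1)$.
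\item $W:=H^1(C',-\Theta')$ has characters $(0,0)^2$, $(\pm1,\pm1)$.
\end{enumerate}

\begin{proposition}\label{prop:ext}
The surface $S$ has $p_g=q=0$, and $L_1,L_2,L_3,L_4$ is an exceptional collection of maximal length. For $i<j$ we have $\Hom(L_i,L_j)=0$, and the other dimensions are
\begin{equation}\label{eq:ext}
\begin{array}{c|cccccc}
(i,j) & (1,2)&(1,3)&(1,4)&(2,3)&(2,4)&(3,4)\\ \hline
\dim\Ext^1(L_i,L_j) & 2&2&0&2&2&0\\
\dim\Ext^2(L_i,L_j) & 4&2&2&0&2&2
\end{array}
\end{equation}
\end{proposition}

\begin{proof}
By the K\"unneth formula,
\begin{equation}\label{eq:kunneth}
H^*(S,\cO_S(Z;Z'))=\bigl(H^*(C,Z)\otimes H^*(C',Z')\bigr)^G.
\end{equation}
In particular,
\begin{align}
H^p(S,\cO_S(Z;0))&=H^p(C,Z)^G\oplus\bigl(H^{p-1}(C,Z)\otimes U\bigr)^G,\label{eq:U}\\
H^p(S,\cO_S(Z;-\Theta'))&=\bigl(H^{p-1}(C,Z)\otimes W\bigr)^G.\label{eq:W}
\end{align}
Taking $Z=0$ in \eqref{eq:U} gives $H^*(S,\cO_S)=\CC$. So $p_g=q=0$, every line bundle is exceptional, and $\dim H^*(S,\Q)$ equals the Euler number $4$.

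The groups $\Ext^*(L_2,L_1)$ and $\Ext^*(L_4,L_3)$ are given by \eqref{eq:kunneth} with $Z=\Theta$ and $Z=M_3-M_4$ respectively, so they vanish by \eqref{eq:curve}. For $i\le2<j$, the group $\Ext^*(L_j,L_i)$ is given by \eqref{eq:kunneth} with $Z'=\Theta'$, so it vanishes too. Thus the collection is exceptional.

The columns $(1,2)$ and $(3,4)$ are read off from \eqref{eq:curve} and \eqref{eq:U}, with $Z=-\Theta$ and $Z=M_4-M_3$. For $j=3,4$, the columns $(1,j)$ and $(2,j)$ are read off from \eqref{eq:curve} and \eqref{eq:W}, with $Z=M_j-\Theta$ and $Z=M_j$. In each case the same formula gives $\Hom=0$.
\end{proof}

\begin{corollary}\label{cor:formal}
The DG algebra of the collection is formal. The only products of elements of positive degree in $A_{\lambda,\nu}$ which can be nonzero are
\begin{equation}\label{eq:product}
\Ext^1(L_2,L_j)\otimes\Ext^1(L_1,L_2)\to\Ext^2(L_1,L_j),\qquad j=3,4.
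\end{equation}
\end{corollary}

\begin{proof}
The algebra is zero in degrees above $2$. So, for $k\ge2$, the operation $m_k$ vanishes on a string of morphisms of positive degree unless they all have degree $1$. Since $\Ext^1(L_3,L_4)=0$, the only such strings of length at least two are $L_1\to L_2\to L_3$ and $L_1\to L_2\to L_4$.
\end{proof}

We now compute \eqref{eq:product}. By \eqref{eq:U} and Lemma~\ref{lem:eigen},
\[
V:=\Ext^1(L_1,L_2)=H^1(C,-\Theta)^G=H^1(\P^1,\mathcal N),\qquad \mathcal N=\cO_{\P^1}(-p_1-p_2-p_3).
\]
For $p\in\P^1$ put
\[
\ell_p=\ker\bigl(H^1(\P^1,\mathcal N)\to H^1(\P^1,\mathcal N(p))\bigr).
\]
By Serre duality, $V^*$ is the space of sections of the degree one line bundle $\omega_{\P^1}\otimes\mathcal N^{-1}$, and $\ell_p$ is the annihilator of the sections vanishing at $p$. Therefore $\ell_p$ is a line, and
\begin{equation}\label{eq:line}
\P^1\to\P(V),\qquad p\mapsto\ell_p
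\end{equation}
is an isomorphism.

\begin{proposition}\label{prop:product}
There are bases
\[
\begin{array}{ll}
y_1,y_2\ \text{ of }\Ext^1(L_2,L_3),\qquad & z_1,z_2\ \text{ of }\Ext^2(L_1,L_3),\\
y_3,y_4\ \text{ of }\Ext^1(L_2,L_4), & z_3,z_4\ \text{ of }\Ext^2(L_1,L_4),
\end{array}
\]
and linear forms $\varphi_k\in V^*$ with $\ker\varphi_k=\ell_{p_k}$, such that
\[
y_k\circ\alpha=\varphi_k(\alpha)\,z_k\qquad\text{for all }\alpha\in V,\ k=1,2,3,4.
\]
\end{proposition}

\begin{proof}
Let $j=3$ for $k=1,2$, and $j=4$ for $k=3,4$. Consider the following functions $s_k$. The divisors $Z_k=M_j+\dv s_k$ are computed from \eqref{eq:div}.
\[
\begin{array}{c|c|c|c|c}
k & s_k & \text{character} & Z_k & Z_k-\Theta\\ \hline
1 & uv^{-1} & (1,-1) & 2R_1 & {[1,-1,-1,2]}\\
2 & u^{-1}v^{-1} & (-1,-1) & 2R_2 & {[-1,1,-1,2]}\\
3 & uv^2 & (1,-1) & R_3 & {[-1,-1,0,2]}\\
4 & uv & (1,1) & R_4 & {[-1,-1,-1,3]}
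\end{array}
\]
Each $Z_k$ is effective, so $s_k\in H^0(C,M_j)$. Let $w_k$ span the eigenspace of $W$ whose character is opposite to that of $s_k$, and put $y_k=s_k\otimes w_k$. By \eqref{eq:W} and \eqref{eq:ext}, these elements give bases of $\Ext^1(L_2,L_3)$ and $\Ext^1(L_2,L_4)$.

For line bundles the Yoneda product is the cup product, which is compatible with \eqref{eq:kunneth}. Thus, up to a fixed sign,
\[
y_k\circ\alpha=(s_k\alpha)\otimes w_k\ \in\ \bigl(H^1(C,M_j-\Theta)\otimes W\bigr)^G.
\]
Multiplication by $s_k$ factors as
\[
\cO_C(-\Theta)\hookrightarrow\cO_C(Z_k-\Theta)\xrightarrow{\ \cdot s_k\ }\cO_C(M_j-\Theta),
\]
where the first map is $G$-equivariant and the second is an isomorphism. By Lemma~\ref{lem:eigen} and the last column of the table, the first map induces on invariant direct images the inclusion $\mathcal N\subset\mathcal N(p_k)$. So the kernel of $\alpha\mapsto y_k\circ\alpha$ is exactly $\ell_{p_k}$. Hence $y_k\circ\alpha=\varphi_k(\alpha)z_k$, where $\ker\varphi_k=\ell_{p_k}$ and $z_k$ is a nonzero element of $H^1(C,M_j-\Theta)\otimes w_k$.

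The vectors $w_1,w_2$ have different characters, so $z_1,z_2$ are linearly independent. The same holds for $z_3,z_4$. By \eqref{eq:ext} both pairs are bases.
\end{proof}

To pass from algebras to categories we need a standard consequence of rigidity. We include the argument for completeness.

\begin{lemma}\label{lem:countable}
On a smooth projective variety $X$ there are at most countably many exceptional objects up to isomorphism.
\end{lemma}

\begin{proof}
Choose a model $X_0$ of $X$ over a countable algebraically closed field $k_0\subset\CC$. There are countably many isomorphism classes in $\Db(X_0)$, so it suffices to show that every exceptional object $E$ is defined over $k_0$.

There is a finitely generated $k_0$-subalgebra $R\subset\CC$ such that $E$ is the base change of a perfect complex $\mathcal E$ on $X_0\times Y$, where $Y=\operatorname{Spec}R$. Let $f$ be the projection to $Y$. The cone of $\cO_Y\to Rf_*R\mathcal Hom(\mathcal E,\mathcal E)$ vanishes at the generic point. After shrinking $Y$ we may therefore assume that all fibers $\mathcal E_y$ are exceptional.

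Now extend scalars to $\CC$ and fix $y\in Y(\CC)$. The perfect complex $Rf_*R\mathcal Hom(\mathcal E_y\boxtimes\cO,\mathcal E)$ has derived fiber $\CC$, in degree zero, at $y$. So it is a line bundle near $y$. On an affine neighborhood of $y$, a generator gives a morphism $\mathcal E_y\boxtimes\cO\to\mathcal E$ which is an isomorphism over $y$. As $f$ is proper, it is an isomorphism over a neighborhood of $y$. The isomorphism class of $\mathcal E_y$ is thus locally constant on the connected variety $Y_\CC$. Hence $E\simeq\mathcal E_y$ for a point $y\in Y(k_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Proposition~\ref{prop:ext} together with Corollary~\ref{cor:formal}.

(1) The degree zero part of $A=A_{\lambda,\nu}$ is $\CC^4$, with primitive idempotents $e_i=\mathrm{id}_{L_i}$. By \eqref{eq:ext}, $e_jAe_i\neq0$ if and only if $i\le j$. So an isomorphism of graded algebras $A_{\lambda_1,\nu_1}\to A_{\lambda_2,\nu_2}$ sends each $e_i$ to $e_i$, and respects each space $\Ext^p(L_i,L_j)$. It therefore respects the subsets
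\[
\Sigma_j=\bigl\{[\alpha]\in\P(V) : (-\circ\alpha)\colon\Ext^1(L_2,L_j)\to\Ext^2(L_1,L_j)\text{ is not injective}\bigr\}
\]
for $j=3,4$. By Proposition~\ref{prop:product}, the maps in question have matrices $\operatorname{diag}(\varphi_1(\alpha),\varphi_2(\alpha))$ and $\operatorname{diag}(\varphi_3(\alpha),\varphi_4(\alpha))$. Under \eqref{eq:line} this gives
\[
\Sigma_3=\{0,\infty\},\qquad\Sigma_4=\{\lambda,1\}.
\]
We obtain an automorphism of $\P^1$ which preserves $\{0,\infty\}$ and sends $\{\lambda_1,1\}$ to $\{\lambda_2,1\}$. It has the form $x\mapsto cx^{\pm1}$, and so $\lambda_2=\lambda_1^{\pm1}$.

Conversely, \eqref{eq:ext}, Corollary~\ref{cor:formal} and Proposition~\ref{prop:product} give the whole multiplication table of $A$. Rescaling $\varphi_k$ is absorbed by rescaling $z_k$, and the indices within $\{1,2\}$ and within $\{3,4\}$ may be interchanged. So $A$ depends only on the isomorphism class of the triple $(\P(V),\Sigma_3,\Sigma_4)$. This triple does not involve $\nu$, and $x\mapsto x^{-1}$ identifies the triples for $\lambda$ and $\lambda^{-1}$.

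(2) An equivalence $\mathcal T_{\lambda,\nu}\simeq\mathcal T_{\lambda_0,\nu_0}$ sends $L_1,\ldots,L_4$ to an exceptional collection in $\Db(S_{\lambda_0,\nu_0})$ whose $\Ext$ algebra is isomorphic to $A_{\lambda,\nu}$. By Lemma~\ref{lem:countable} only countably many graded algebras arise in this way, and by (1) each of them accounts for at most two values of $\lambda$.
\end{proof}

\end{document}
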